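\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\cX}{\mathcal X}
\newcommand{\bX}{\overline{\mathcal X}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\hq}{\hat q}
\newcommand{\Zq}{\mathbb Z[\hat q^{\pm1}]}
\newcommand{\ot}{\otimes}
\newcommand{\bD}{\overline\Delta}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\tr}{\operatorname{tr}}
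\newcommand{\btr}{\overline{\operatorname{tr}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\writhe}{\operatorname{wr}}
\newcommand{\term}[1]{\textbf{#1}}

\begin{document}

\title{Injectivity of quantum traces for $SL_n$-skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Yu constructed a reduced and an extended quantum trace for the $SL_n$-skein algebra of a triangulated surface, and conjectured that both are injective. We decide these conjectures for every $n$, every connected triangulable surface and every ground domain $R$.

If the surface has non-empty boundary, both traces are injective. If the boundary is empty, the quantum trace is injective if and only if the quantum factorial $[\lfloor n/2\rfloor]!$ is invertible in $R$. The same condition characterizes the injectivity of the cutting homomorphism, and the absence of zero divisors in the skein algebra. In particular, for $n\ge4$ the skein algebra of a triangulable surface without boundary has torsion over $\Zq$.
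\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an integer $n\ge2$, a commutative domain $R$ and a unit $\hq\in R$. We put
\[
q=\hq^{2n^2},\qquad [k]=q^{k-1}+q^{k-3}+\dots+q^{1-k},\qquad [k]!=[1]\cdots[k],\qquad n_0=\lfloor n/2\rfloor .
\]

\subsection{Punctured surfaces}

Let $\fS$ be a punctured surface without boundary, with an ideal triangulation $\lambda$. Its $SL_n$-character variety is quantized both by Sikora's skein algebra $\cS(\fS)$ \cite{Si} and by the quantum torus $\bX(\fS,\lambda)$ of Fock and Goncharov \cite{FG}. The main theorem of L\^e and Yu \cite{LY} relates the two by an algebra homomorphism
\[
\btr_\lambda:\cS(\fS)\to\bX(\fS,\lambda),
\]
the quantum trace, and asserts that it is injective for $n\le3$. They conjectured that $\btr_\lambda$ is always injective \cite[Conjecture 1]{LY} and that $\cS(\fS)$ is always a domain \cite[\S1.7]{LY}. L\^e and Sikora conjectured that the homomorphism $\Theta_c$ obtained by cutting $\fS$ along an ideal arc $c$ is always injective \cite[Conjecture 7.12]{LS}. Our first theorem determines when these three statements hold.

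\begin{thm}[See Theorems \ref{t.high}, \ref{t.cut} and \ref{t.tors}]\label{t.1}
Let $\fS$ be a connected triangulable surface with empty boundary, $\lambda$ an ideal triangulation and $c\in\lambda$. The following are equivalent.
\begin{enumerate}
\item[(i)] The quantum trace $\btr_\lambda$ is injective.
\item[(ii)] The cutting homomorphism $\Theta_c$ is injective.
\item[(iii)] The skein algebra $\cS(\fS)$ is a domain.
\item[(iv)] $[n_0]!$ is invertible in $R$.
\end{enumerate}
For every $R$ one has $\ker\btr_\lambda=\ker\Theta_c$. If $[n_0]!\ne0$ in $R$, this kernel is the $R$-torsion submodule of $\cS(\fS)$, and each of its elements is killed by a power of $[n_0]!$.
\end{thm}

Condition (iv) is vacuous exactly when $n\le3$. For $n\ge4$ all three conjectures fail over $\Zq$. Over $\mathbb C$ they hold unless $q^2$ is a root of unity of order between $2$ and $n_0$.

The injectivity of $\btr_\lambda$ is due to Bonahon and Wong for $n=2$ \cite{BW}, and to Kim \cite{Ki} and L\^e--Yu for $n=3$. For higher $n$, Cremaschi and Douglas \cite{CD} proved the analogous statement for the annulus, over $\mathbb C$ and away from small roots of unity. The injectivity of $\Theta_c$ was known for $n=2,3$ \cite{Le,Hi}, and over $\mathbb C$ at $q=1$ \cite{Wa1,Wa2}. For generic $q$, Baseilhac, Faitg and Roche \cite{BFR} identified the skein algebra defined by the Reshetikhin--Turaev functor with a quantum moduli algebra, and showed that it is a domain. Poudel \cite{Po} compared Sikora's webs with that functor when $[n]!$ is invertible.

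\subsection{Punctured bordered surfaces}

When $\fS$ has boundary, $\cS(\fS)$ denotes the stated skein algebra of \cite{LS}. There are then two traces \cite{LY}. One is defined on the reduced skein algebra $\bS(\fS)$, a quotient of $\cS(\fS)$. The other is defined on $\cS(\fS)$ and takes values in a larger quantum torus. Here no condition on $R$ is needed.

\begin{thm}[See Theorem \ref{t.bord}]\label{t.2}
Let $\fS$ be a triangulable surface each of whose components has non-empty boundary, and let $\lambda$ be an ideal triangulation. Then
\[
\btr_\lambda:\bS(\fS)\to\bX(\fS,\lambda)\qquad\text{and}\qquad \tr_\lambda:\cS(\fS)\to\cX(\fS,\lambda)
\]
are injective.
\end{thm}

This proves Conjecture 2 of \cite{LY}, and Conjecture 1 for all such surfaces. The case $n=2$ is in \cite{CL,LY2}. In \cite{LY} the first map was shown to be injective for $n=3$ and for polygons, and the second for surfaces without interior punctures.

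\subsection{Applications}

Because injectivity was not available, Huang and Wang \cite{HW} built their quantum cluster structures on the \emph{projected} skein algebra $\bS(\fS)/\ker\btr_\lambda$. This is now $\bS(\fS)$ itself.

\begin{cor}\label{c.3}
Let $\fS$ and $\lambda$ be as in Theorem \ref{t.2}.
\begin{enumerate}
\item[(a)] $\bS(\fS)$ is a domain, and it equals the projected skein algebra.
\item[(b)] Cutting along an interior edge of $\lambda$ is injective on $\bS(\fS)$.
\item[(c)] $\bS(\fS)$ is an Ore localization of the subalgebra of highest vectors $\cS^+(\fS)\subset\cS(\fS)$, defined in Section \ref{s.high}.
\item[(d)] If $\fS$ has no interior puncture, the $A$-version of the reduced trace is injective. Hence $\bS(\fS)$ lies between the quantum $A$-space and the quantum $A$-torus of $\lambda$.
\end{enumerate}
\end{cor}

\subsection{On the proofs}

The earlier proofs for $n\le3$ compute leading terms of traces of a basis of webs. We use no basis. After cutting an element into triangles, we keep its component of largest weight. This component is a highest vector on each side of each triangle, and for such vectors injectivity follows from the triangle case in \cite{LY}. Corollary \ref{c.3}(c) then gives Theorem \ref{t.2}. It reflects the description of the reduced algebra by decorated flags (compare \cite{FG,JLSS}). Its proof develops the idea of \cite[Lemma 15.1]{LY}, and for $n\le3$ a version of it is in \cite{LY2,LY}.

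For empty boundary it remains to understand $\Theta_c$. Let $V$ be the standard representation. If $[n_0]!$ is invertible, each exterior power of $V$ is a summand of a tensor power of $V$ or $V^*$. We can then filter $\cS(\fS)$ by highest weights of tilting modules, in the spirit of the cellular bases of \cite{El,AST}. If $[\ell]$ is not invertible for some $\ell\le n_0$, the skein relations see the isomorphism $\Lambda^{n-\ell}V\cong(\Lambda^\ell V)^*$ only after multiplication by $[\ell]!$. This produces a torsion element, which we detect with the $GL_{n-\ell}$ link invariant and Hall--Littlewood polynomials.

\subsection{Organization of the paper}

Sect.~\ref{s.pre} lists the results of \cite{LS,LY} that we use. Sect.~\ref{s.high} studies highest vectors, and Sect.~\ref{s.bord} proves Theorem \ref{t.2} and Corollary \ref{c.3}. Sect.~\ref{s.cat} compares webs with tilting modules, and Sect.~\ref{s.cut} deduces the injectivity of cutting. Sect.~\ref{s.tors} constructs the torsion and completes the proof of Theorem \ref{t.1}.

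\section{Notations, preliminaries}\label{s.pre}

\subsection{Notations, conventions}

We write $x\doteq y$ if $x=\pm\hq^ky$ for some $k\in\BZ$. Put $t=q^{-2}$ and $\{k\}=1+t+\dots+t^{k-1}\doteq[k]$, with the corresponding factorial $\{k\}!$. Let $[a;b]=\{a,a+1,\dots,b\}$.

A \term{surface} is a compact oriented surface with finitely many punctures removed, at least one from each boundary circle. Boundary punctures are called \term{vertices} of the surface, and the components of $\partial\fS$ are its \term{boundary edges}. The surface is \term{essentially bordered} if each of its components has a boundary edge. It is \term{triangulable} if each component has a puncture and is not a monogon, a bigon, or a sphere with at most two punctures. The ideal $k$-gon is $\PP_k$.

Boundary edges are oriented counterclockwise, so each has a \term{tail} and a \term{head}. An edge drawn vertically with the surface on its left points upward.

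\subsection{Skein algebras}

A \term{web} is a framed oriented graph in $\fS\times(-1,1)$, possibly with circle components, whose interior vertices are $n$-valent sinks and sources with cyclically ordered half-edges. Its endpoints lie over $\partial\fS$, at distinct heights over each edge. It is \term{stated} if the endpoints are labelled by elements of $[1;n]$. The algebra $\cS(\fS)$ is spanned by stated webs modulo interior and boundary relations, and the product is stacking \cite[\S4.2]{LY}. Its formation commutes with change of ground ring.

Let $T$ be $q^{1/n}$ times the positive crossing. The interior relations are:
\begin{enumerate}
\item[(R1)] $T-T^{-1}=(q-q^{-1})\id$.
\item[(R2)] A positive kink equals $(-1)^{n-1}q^{n-1/n}$ times a straight strand.
\item[(R3)] A trivial circle equals $(-1)^{n-1}[n]$.
\item[(R4)] A sink placed next to a source equals $(-q)^{\binom n2}a_n$.
\end{enumerate}
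Here $a_p=\sum_{w\in \mathrm{Sym}_p}(-q^{-1})^{\operatorname{length}(w)}T_w$ is the antisymmetrizer in the Hecke algebra $\cH_p$, whose generators are $T_1,\dots,T_{p-1}$. It satisfies $T_ia_p=a_pT_i=-q^{-1}a_p$, $a_p^2=\{p\}!\,a_p$, and
\begin{equation}\label{e.coset}
a_p=a_{p-1}\sum_{j=0}^{p-1}(-q^{-1})^j\,T_{p-1}T_{p-2}\cdots T_{p-j}.
\end{equation}
The following consequence is well known.

\begin{lemma}\label{l.digon}
A source and a sink joined by $k$ parallel edges, $0\le k\le n$, may be replaced by $u\,[k]!\,a_{n-k}$ for some $u\doteq1$.
\end{lemma}

\begin{proof}
By (R4), the web is a unit times $a_n$ with $k$ strands closed up. By \eqref{e.coset}, (R2) and (R3), closing the last strand of $a_p$ gives
\[
(-1)^{n-1}\big([n]-q^{n-1}\{p-1\}\big)\,a_{p-1}\doteq[n-p+1]\,a_{p-1}.\qedhere
\]
\end{proof}

The boundary relations enter only through the facts in the next two subsections.

\subsection{Cutting, coaction and local identities}

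\begin{enumerate}
\item[(S1)] \cite[Theorems 4.5, 6.1]{LY} Cutting along an interior ideal arc $c$, and summing over all matching states on its two copies $c',c''$, is an algebra homomorphism $\Theta_c$. If $\fS$ is essentially bordered, then $\cS(\fS)$ is a free $R$-module and $\Theta_c$ is injective.

\item[(S2)] \cite[\S\S4.7--4.8]{LY} One has $\cS(\PP_1)=R$, and $\cF:=\cS(\PP_2)$ is the Hopf algebra $\mathcal O_q(SL_n)$. The generator $u_{ij}$ is the arc from the left edge, with state $i$, to the right edge, with state $j$. Let $u'_{ij}$ be the same arc with reversed orientation. The counit is $\epsilon(u_{ij})=\epsilon(u'_{ij})=\delta_{ij}$. Cutting off a bigon along a boundary edge $e$ is a right coaction $\Delta_e$ and an algebra homomorphism:
\[
\Delta_e\,\alpha(s)=\sum_{s'}\alpha(s')\ot u_{s's}.
\]
Here $\alpha(s)$ is the web $\alpha$ with states $s$ on $e$, and $u_{s's}$ is the corresponding product of parallel arcs. Coactions at different edges commute.

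\item[(S3)] \cite[Proposition 4.1]{LY} Each boundary edge grades $\cS(\fS)$ by the weight lattice of $\mathfrak{sl}_n$, generated by $\mathsf w_1,\dots,\mathsf w_n$. An endpoint with state $i$ has weight $\mathsf w_{n+1-i}$ if it is outgoing and $-\mathsf w_i$ if it is incoming.
\end{enumerate}

The \term{level} $|\mu|$ of a weight $\mu$ is its pairing with the sum of the positive roots. An endpoint with state $i$ has level $2i-n-1$, whatever its orientation.

A \term{fork} of size $k$ is a set of $k$ edges that leave a common vertex of a web, run side by side to a boundary edge, and end there at consecutive heights increasing toward the tail. It is a \term{top fork} if its set of states is $[n-k+1;n]$.

\begin{enumerate}
\item[(S4)] \cite[Lemma 4.7]{LY} Let two endpoints of a diagram $D$ lie on the same edge and be consecutive in height. Let $a$ be the state of the one nearer the head and $b$ the state of the other. If $D'$ is obtained by exchanging their heights, then
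\[
D(a,b)=u\,D'(a,b)+\sum_{d>0}c_d\,D'(a+d,b-d),\qquad u\doteq1,\quad c_d\in R.
\]

\item[(S5)] \cite[Lemma 4.6]{LY} A web having a fork with a repeated state is zero. A web with a top fork of size $k\ge0$ equals $\sum_\sigma u_\sigma\alpha_\sigma$ with $u_\sigma\doteq1$. Here $\sigma$ runs over the orderings of $[k+1;n]$. The web $\alpha_\sigma$ is obtained by deleting the fork and its vertex, and leading the other $n-k$ edges to the boundary in their place, with states $\sigma$.
\end{enumerate}

\subsection{Reduced skein algebras and quantum traces}

A \term{corner arc} at a vertex $v$ of $\fS$ is a small arc around $v$, with either orientation. We say that it has states $(i,j)$ if $i$ is its state on the edge with tail $v$ and $j$ is its state on the edge with head $v$. These two edges may coincide. The arc is \term{bad} if $i<j$. The reduced algebra $\bS(\fS)$ is the quotient of $\cS(\fS)$ by the ideal generated by the bad arcs. We use the symbol $\btr_\lambda$ also for the composition of the reduced trace with $\cS(\fS)\to\bS(\fS)$.

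Let $\bF=\cF/(u_{ij}:i<j)$, a quotient Hopf algebra. In $\bF$ one also has $u'_{ij}=0$ for $i<j$. The $u_{ii}$ commute and have product $1$, and $u'_{ii}=u_{n+1-i,n+1-i}^{-1}$ \cite[Theorem 7.2, Lemma 7.6]{LY}. If $\fS$ has $b$ boundary edges, composing all the $\Delta_e$ and projecting gives a coaction
\[
\bD:\cS(\fS)\to\cS(\fS)\ot\bF^{\ot b}.
\]
Let $\Theta_\lambda$ be the homomorphism that cuts along all interior edges of $\lambda$. We need four properties of the traces.

\begin{enumerate}
\item[(Q1)] \cite[Theorem 12.1]{LY} The torus $\bX(\fS,\lambda)$ is a subalgebra of $\bigotimes_\tau\bX(\tau)$, where $\tau$ runs over the faces, and $\btr_\lambda=(\bigotimes_\tau\btr_\tau)\circ\Theta_\lambda$.
\item[(Q2)] \cite[Proposition 10.4]{LY} For a triangle $\tau$, the torus $\bX(\tau)$ is graded by triples of weights, and $\btr_\tau$ preserves the weights on the three edges.
\item[(Q3)] \cite[\S10.4 and proof of Theorem 12.3]{LY} There is an embedding $\iota:\bF\to\bX(\PP_3)$ such that $\tr_\lambda$, followed by an embedding of quantum tori, equals $(\btr_\lambda\ot\iota^{\ot b})\circ\bD$.
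\item[(Q4)] \cite[Corollary 13.2]{LY} The extended trace of a triangle is injective.
\end{enumerate}

\section{Highest vectors}\label{s.high}

\subsection{Main result of section}

Setting $\deg u_{ij}=\deg u'_{ij}=i-j$ makes $\bF$ a non-negatively graded algebra and coalgebra. Write $\bD=\sum_{d\ge0}\bD^{(d)}$ according to the total degree in $\bF^{\ot b}$.

\begin{definition}
An element $x\in\cS(\fS)$ is a \term{highest vector} if $\bD^{(d)}x=0$ for all $d>0$. The highest vectors form a subalgebra $\cS^+(\fS)$. If $\partial\fS=\emptyset$, then $\cS^+(\fS)=\cS(\fS)$.
\end{definition}

Since the coactions commute, $x$ is highest if and only if it is \term{highest at $e$} for each edge $e$, meaning that the same condition holds for the coaction at $e$ alone. The degree $d$ part of that coaction raises the level at $e$ by $2d$. Hence:
\begin{equation}\label{e.crit}
\parbox{0.82\textwidth}{if $x$ has level $h$ at $e$, and the first tensor factor of $\Delta_ex$ involves only levels $\le h$ at $e$, then $x$ is highest at $e$.}
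\end{equation}
In $\bD^{(0)}\alpha(s)$ only the term $s'=s$ survives. So if $x$ is homogeneous for all edge weights, then
\begin{equation}\label{e.zero}
\bD^{(0)}x=x\ot g,
\end{equation}
where $g$ is a tensor product of monomials in the $u_{ii}$ that depends only on the weights.

\begin{theorem}\label{t.high}
Let $\lambda$ be an ideal triangulation of a triangulable surface $\fS$, and let $x\in\cS^+(\fS)$. Then $\btr_\lambda(x)=0$ if and only if $\Theta_\lambda(x)=0$.
\end{theorem}

\subsection{Triangle case}

\begin{lemma}\label{l.tri}
For a triangle $\tau$, the map $\btr_\tau$ is injective on $\cS^+(\tau)$.
\end{lemma}

\begin{proof}
Let $x$ be highest with $\btr_\tau(x)=0$. By (Q2), $\btr_\tau$ kills each weight component of $x$. Since $\bD x=\bD^{(0)}x$, Equation \eqref{e.zero} gives $(\btr_\tau\ot\id)\bD x=0$. By (Q3) the extended trace kills $x$, so $x=0$ by (Q4).
\end{proof}

\subsection{Proof of Theorem \ref{t.high}}

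One implication is (Q1). For the other, suppose $y=\Theta_\lambda(x)\neq0$. Since $y$ lies in the free module $\bigotimes_\tau\cS(\tau)$, we may replace $R$ by its field of fractions.

Name the two copies of each interior edge $c$ of $\lambda$ as $c'$ and $c''$. Grade $\bigotimes_\tau\cS(\tau)$ by the sum $\deg'$ of the levels at all the edges $c'$. Write $y=\sum_{k\le h}y_k$ with $y_h\ne0$. We claim that $y_h$ is highest at every edge of every face.

If $e$ is a boundary edge of $\fS$, then $\Delta_e$ commutes with $\Theta_\lambda$ and preserves $\deg'$. So $y_h$ is highest at $e$ because $x$ is.

Now fix an interior edge $c$. Let $\deg''$ be defined like $\deg'$, but with the level at $c''$ in place of the level at $c'$. States match across $c$, so $y_k$ has degree $k$ for both gradings. The element $z=\Delta_{c'}y$ is the result of cutting along two parallel copies of $c$. Up to rotating the bigon by $\pi$, it therefore equals $\Delta_{c''}y$. We grade $z$ by its first tensor factor.
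\begin{itemize}
\item Since $\Delta_{c''}$ preserves $\deg'$, all components of $z$ have $\deg'\le h$.
\item Since $\Delta_{c'}$ preserves $\deg''$, the component of $z$ with $\deg''=h$ is $\Delta_{c'}y_h$.
\end{itemize}
Thus $\Delta_{c'}y_h$ has $\deg'\le h$, and $y_h$ is highest at $c'$ as in \eqref{e.crit}. Exchanging the roles of $c'$ and $c''$ shows that it is highest at $c''$. This proves the claim.

As $R$ is a field, the claim says that $y_h\in\bigotimes_\tau\cS^+(\tau)$. By Lemma \ref{l.tri}, its image under $\bigotimes_\tau\btr_\tau$ is non-zero. By (Q1) and (Q2), this image is a homogeneous component of $\btr_\lambda(x)$. \qed

\section{Quantum trace maps, the bordered case}\label{s.bord}

\subsection{Main results of section}

In this section $\fS$ is triangulable and essentially bordered.

\begin{theorem}\label{t.bord}
For every ideal triangulation $\lambda$, the map $\btr_\lambda$ is injective on $\bS(\fS)$ and the map $\tr_\lambda$ is injective on $\cS(\fS)$.
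\end{theorem}

\begin{proposition}\label{p.loc}
There is a multiplicative subset $M\subset\cS^+(\fS)$ whose elements are invertible in $\bS(\fS)$, such that every element of $\bS(\fS)$ has the form $\kappa^{-1}y$ with $\kappa\in M$ and $y\in\cS^+(\fS)$.
\end{proposition}

\subsection{Corner arcs}

\begin{lemma}\label{l.peel}
Let $D$ be a stated diagram with any height order. Suppose that one component of $D$ is a corner arc $C$ with states $(i,j)$, and that no other part of $D$ meets the closed corner cut off by $C$. In $\bS(\fS)$ we have $D=0$ if $i<j$, and $D\doteq C\cdot(D\setminus C)$ if $i=j$.
\end{lemma}

\begin{proof}
The endpoint with state $i$ is the one nearest the tail of its edge, and the endpoint with state $j$ is the one nearest the head of its edge. Exchange consecutive heights until $C$ lies above the rest of $D$, with its two endpoints in the order used to define bad arcs. Every exchange involves an endpoint of $C$. By (S4), each correction term has a smaller value of $i-j$. Hence
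\[
D\in u\,C\cdot(D\setminus C)+\sum_{i'-j'<i-j}C_{i'j'}\,\cS(\fS),\qquad u\doteq1,
\]
where $C_{i'j'}$ is $C$ with states $(i',j')$. If $i\le j$, all these $C_{i'j'}$ are bad.
\end{proof}

Fix a vertex $v$ of $\fS$ and an orientation of the corner arc at $v$. Let $C_i$ be this arc with states $(i,i)$. By Lemma \ref{l.peel},
\begin{equation}\label{e.comm}
\alpha\,C_i\doteq C_i\,\alpha\quad\text{in }\bS(\fS),\text{ for every stated web }\alpha .
\end{equation}

\subsection{Proof of Proposition \ref{p.loc}}

Call a stated web \term{top} if its endpoints are partitioned into top forks. A top web is a highest vector. Indeed, by (S5) the non-zero terms of its coaction have distinct states in each fork. So their level is at most the original one, and \eqref{e.crit} applies.

\emph{Step 1: the set $M$.} Let $e$ be the edge with tail $v$ and $e'$ the edge with head $v$. For $0\le i\le n$, let $\kappa_i$ be the following crossingless top web near $v$. It has one vertex, a top fork of size $i$ ending on $e$, and a top fork of size $n-i$ that goes around $v$ and ends on $e'$. The states of the second fork are $n,n-1,\dots,i+1$, starting from $v$.

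Apply (S5) to the fork on $e$. We get a sum of diagrams consisting of nested corner arcs. Starting from $v$, their states are
\[
(\sigma_n,n),\ (\sigma_{n-1},n-1),\ \dots,\ (\sigma_{i+1},i+1),
\]
where $\sigma$ is a permutation of $[i+1;n]$. By Lemma \ref{l.peel} a term vanishes unless $\sigma_n=n$, in which case the innermost arc splits off as a factor $C_n$. Then $\sigma_{n-1}\le n-1$, and the argument repeats. Thus
\begin{equation}\label{e.kappa}
\kappa_i\doteq C_nC_{n-1}\cdots C_{i+1}\quad\text{in }\bS(\fS).
\end{equation}
On the other hand, (S5) applied to the fork on $e'$ gives $\kappa_0\doteq1$. With \eqref{e.comm}, this shows that all $C_i$ and all $\kappa_i$ are invertible in $\bS(\fS)$. Let $M$ be generated by the $\kappa_i$, for all $v$ and both orientations.

\emph{Step 2: absorbing an endpoint into top forks.} Let $\alpha$ be a stated web in which some disjoint top forks have been chosen. Let $p$ be an endpoint not in these forks. Say that $p$ has state $i$ and lies on $e$, and let $v,e'$ be as above. Slide $p$ along $e$, at its own height, until it is the endpoint nearest $v$.

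Form $\alpha'$ by ending this strand at a new $n$-valent vertex instead of at $p$. Its other $n-1$ edges form two forks.
\begin{itemize}
\item A top fork of size $i-1$ ends on $e$ and takes the place of $p$ in the height order.
\item A top fork of size $n-i$ goes around $v$, closer to $v$ than the rest of the diagram, and ends on $e'$ above all other endpoints. Its states are $n,\dots,i+1$, starting from $v$.
\end{itemize}
The previously chosen forks are still forks of $\alpha'$.

Apply (S5) to the new fork on $e$. Each term consists of $\alpha$, with a state $\sigma_i$ at $p$, together with nested corner arcs with states $(\sigma_n,n),\dots,(\sigma_{i+1},i+1)$. Now $\sigma$ is a permutation of $[i;n]$. As in Step 1, only the identity permutation survives in $\bS(\fS)$. By \eqref{e.kappa}, $\alpha'\doteq\kappa_i\,\alpha$.

\emph{Step 3.} Repeating Step 2, for each stated web $\alpha$ we find $\kappa_\alpha\in M$ such that $\kappa_\alpha\alpha\doteq\alpha^+$ in $\bS(\fS)$, with $\alpha^+$ a top web. By \eqref{e.comm} and \eqref{e.kappa}, elements of $M$ commute in $\bS(\fS)$ up to scalars $\doteq1$. So for a linear combination $x$ of webs $\alpha$, the element $(\prod_\alpha\kappa_\alpha)\,x$ lies in the image of $\cS^+(\fS)$. \qed

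\subsection{Proof of Theorem \ref{t.bord} and Corollary \ref{c.3}}

By (S1) the map $\Theta_\lambda$ is injective. So Theorem \ref{t.high} gives
\begin{equation}\label{e.inj}
\cS^+(\fS)\cap\ker\btr_\lambda=0 .
\end{equation}
If $\kappa^{-1}y\in\bS(\fS)$ has zero trace, then $\btr_\lambda(y)=0$, and $y=0$ by \eqref{e.inj}. By Proposition \ref{p.loc}, $\btr_\lambda$ is injective on $\bS(\fS)$.

For the extended trace we may assume that $R$ is a field, since $\cS(\fS)$ is free. Suppose $x\neq0$ and $\tr_\lambda(x)=0$. Write $\bD x=\sum_ax_a\ot f_a$, where the $f_a$ form a homogeneous basis of $\bF^{\ot b}$. By (Q3), $\btr_\lambda(x_a)=0$ for all $a$. Since $\bD x\neq0$, there is a largest $d$ with $\bD^{(d)}x\ne0$. For $d'>0$, coassociativity expresses $(\bD^{(d')}\ot\id)\bD^{(d)}x$ in terms of $\bD^{(d+d')}x=0$. Hence every $x_a$ with $\deg f_a=d$ is highest. One of them is non-zero, contradicting \eqref{e.inj}. This proves Theorem \ref{t.bord}.

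In Corollary \ref{c.3}, part (a) holds because quantum tori are domains. Part (b) holds because $\btr_\lambda$ factors through the cut. Part (c) follows from Proposition \ref{p.loc} and \eqref{e.inj}. Part (d) follows from \cite[Theorem 13.1(b)]{LY}, by which $\btr_\lambda$ factors through the $A$-version and the image of the latter contains the quantum $A$-space. \qed

\section{The web category and tilting modules}\label{s.cat}

\subsection{The web category}

The objects of $\cW$ are finite sequences $\eta$ of signs. The \term{degree} of $\eta$ is the sum of its signs. A morphism $\eta\to\eta'$ is a linear combination, modulo (R1)--(R4), of unstated webs in the thickened bigon. The endpoints, listed by decreasing height, have signs $\eta$ on the right edge and $\eta'$ on the left edge, where $+$ means pointing to the right. Composition is gluing and the tensor product is stacking. The category is braided, and $+$ and $-$ are dual to each other.

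Let $V_\eta$ be the free module on the symbols $e_s$, where $s$ runs over the states on $\eta$. It is graded by weights, and it is an $\cF$-comodule via $e_s\mapsto\sum_{s'}e_{s'}\ot u_{s's}$. For a web $g:\eta\to\eta'$ put
\[
\rho(g)\,e_s=\sum_{s'}\epsilon\big(g(s',s)\big)\,e_{s'},
\]
where $g(s',s)$ has states $s'$ on the left and $s$ on the right. By cutting and the counit axiom, $\rho$ is a monoidal functor from $\cW$ to $\cF$-comodules, with $\rho(\eta)=V_\eta$. It is the Reshetikhin--Turaev functor: $V:=V_+$ is the standard comodule, $V_-\cong V^*$, and $T$ acts by the usual $R$-matrix \cite[\S4.7]{LY}.

Rotating the bigon by $\pi$ gives a contravariant functor $g\mapsto g^*$ on $\cW$. Here $\eta^*$ is $\eta$ with all signs switched. The rotation preserves $\epsilon$, so $\rho(g^*)$ is the transpose of $\rho(g)$ in the bases $e_s$.

\subsection{Polynomial representations}

In this subsection $R=\kk$ is a field, with no restriction on $q$ or on the characteristic. A homogeneous polynomial representation of quantum $GL_n$ is a comodule over a homogeneous component of the quantum matrix algebra. Each such component embeds in $\cF$. Therefore restriction to $\cF$ is fully faithful in each degree and preserves the lattice of subcomodules. The determinant $\Lambda^nV$ restricts to $\kk$, and $\Lambda^{n-1}V$ restricts to $V^*$. There is no non-zero $\cF$-map between representations whose degrees differ modulo $n$. We use the following known results.

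\begin{enumerate}
\item[(P1)] Let $p=a+dn$. Every map $V^{\ot a}\ot(\Lambda^nV)^{\ot d}\to V^{\ot p}$ is the natural inclusion followed by an element of $\cH_p$. The kernel of $\cH_p\to\operatorname{End}(V^{\ot p})$ is the ideal generated by $a_{n+1}$, and is zero if $p\le n$. Both statements follow from \cite[Theorem 4]{Br} and the double coset basis described there. For the second see also \cite{Ha}.

\item[(P2)] \cite{Do,Ri} The polynomial representations of a given degree form a highest weight category. Its tilting objects are the summands of direct sums of tensor products of exterior powers of $V$. There are no higher extensions between tilting objects. The indecomposable ones are classified by their highest weights. A representation with a Weyl filtration, all of whose levels are $<h$, has a finite right resolution by tilting objects all of whose levels are $<h$.
\end{enumerate}

We call an $\cF$-comodule \term{tilting} if it is the restriction of a homogeneous tilting representation. Every summand of $V_\eta$ is tilting.

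\begin{lemma}\label{l.tilt}
Let $Y_1,\dots,Y_p$ be tilting comodules. Suppose that the part of $Y_j$ of maximal level $h_j$ is one-dimensional, and let $Y_j^\circ$ be the subcomodule it generates. Let $\varphi:Y_1\ot\dots\ot Y_p\to\kk$ be a comodule map that vanishes on $Y_1^\circ\ot\dots\ot Y_p^\circ$. Then $\varphi$ is a sum of comodule maps
\[
\varphi'\circ(\id\ot\dots\ot g\ot\dots\ot\id),\qquad g:Y_j\to Z,
\]
where $Z$ is an indecomposable tilting comodule with all levels $<h_j$.
\end{lemma}

\begin{proof}
Assume $\varphi\ne0$. We can work with polynomial representations, and regard $\varphi$ as a map to a power $\delta$ of the determinant, which is tilting.

A Weyl module of maximal weight can be placed at the bottom of a Weyl filtration. So $Y_j^\circ$ is a Weyl module, and $Y_j/Y_j^\circ$ has a Weyl filtration with levels $<h_j$. By (P2) there is a finite exact sequence
\[
0\to Y_j^\circ\to Y_j\to Z_j^1\to Z_j^2\to\cdots
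\]
in which the $Z_j^i$ are tilting with levels $<h_j$. Let $K^0\to K^1\to\cdots$ be the tensor product of the complexes $Y_j\to Z_j^1\to\cdots$. It is a finite tilting resolution of $\bigotimes_jY_j^\circ$.

Let $B^i\subset K^i$ be the image of the differential. The sequences $0\to B^i\to K^i\to B^{i+1}\to0$ give $\Ext^{>0}(B^i,\delta)=0$ for all $i\ge1$, by descending induction. The map $\varphi$ factors through $B^1$. Since $\Ext^1(B^2,\delta)=0$, it extends to
\[
K^1=\bigoplus_jY_1\ot\dots\ot Z_j^1\ot\dots\ot Y_p .
\]
Decomposing the $Z^1_j$ into indecomposables finishes the proof.
\end{proof}

\subsection{The antisymmetrizer on $n+1$ strands}

\begin{lemma}\label{l.anti}
Let $l=n_0$ and $k=n-1-l$, so that $k\le n_0$. Then $[k]!\,[l]!\,a_{n+1}=0$ in $\cW$.
\end{lemma}

\begin{proof}
We may take $R=\Zq$. In this proof strands are drawn upward and composed from bottom to top. Let $\mathsf s$ be a source with its $n$ edges going up.

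Consider the planar web $Y$ with one input, $n+1$ outputs, one sink and two sources. The sink receives the input, $k$ parallel edges from a source on its left, and $l$ parallel edges from a source on its right. The other $l+1$ edges of the left source and $k+1$ edges of the right source are the outputs. Applying Lemma \ref{l.digon} on the left and on the right gives
\[
[k]!\,(a_{l+1}\ot\id)(\id\ot\,\mathsf s)\ \doteq\ Y\ \doteq\ [l]!\,(\id\ot\,a_{k+1})(\mathsf s\ot\id).
\]
Passing the free strand over the source shows that $\mathsf s\ot\id\doteq T_n\cdots T_1(\id\ot\,\mathsf s)$. Now place a new sink with $n$ inputs to the right of the input, and use (R4). With $A=\id\ot\,a_n\in\cH_{n+1}$ we obtain
\begin{equation}\label{e.two}
[k]!\,(a_{l+1}\ot\id)\,A\ \doteq\ [l]!\,(\id\ot\,a_{k+1})\,T_n\cdots T_1A .
\end{equation}

Put $A_j=T_j\cdots T_1A$ for $0\le j\le n$. Expanding $a_{l+1}$ over cosets, as in \eqref{e.coset}, gives
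\[
(a_{l+1}\ot\id)A=\{l\}!\sum_{j=0}^l(-q^{-1})^jA_j .
\]
Antisymmetrizers are invariant, up to a power of $q$, under $q\mapsto q^{-1}$, $T_i\mapsto T_i^{-1}$. Also $T_n\cdots T_1A=(a_n\ot\id)T_n\cdots T_1$. Hence
\[
(\id\ot\,a_{k+1})T_n\cdots T_1A\ \doteq\ \{k\}!\sum_{j=0}^k(-q)^j\,T_{n+1-j}^{-1}\cdots T_n^{-1}A_n=\{k\}!\sum_{j=0}^k(-q)^jA_{n-j}.
\]
Since $n-k>0$, the element $A_0$ does not occur in the last sum. So \eqref{e.two} says that $[k]!\,[l]!\,a=0$ in $\cW$, for some $a\in\cH_{n+1}$ in which the identity braid has coefficient $1$. Over $\mathbb Q(\hq)$ we get $\rho(a)=0$. By (P1), $a$ is a scalar multiple of $a_{n+1}$, and therefore $a=a_{n+1}$.
\end{proof}

\begin{proposition}\label{p.ff}
Let $\eta,\eta'$ be objects of $\cW$.
\begin{enumerate}
\item[(a)] If $\eta,\eta'$ have the same degree, then $\Hom_\cW(\eta,\eta')$ is a finitely generated $R$-module.
\item[(b)] If $R$ is a field, then $\rho:\Hom_\cW(\eta,\eta')\to\Hom_\cF(V_\eta,V_{\eta'})$ is surjective.
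\item[(c)] If $R$ is a field, $[n_0]!\neq0$, and $\eta,\eta'$ have the same degree, then this map is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
By bending and braiding strands we may assume $\eta=+^a$ and $\eta'=+^p$. Reversal of orientations is a Hopf automorphism of $\cF$ exchanging $V_+$ and $V_-$ \cite[Proposition 4.4]{LY}. Using it together with duality, we may also assume $a\le p$.

If $a=p$, a web has as many sinks as sources. They cancel in pairs by (R4). Relations (R1)--(R3) then reduce the remaining tangle to an element of $\cH_p$. This proves (a).

By (R4), the image under $\rho$ of the vertex $\emptyset\to+^n$ is the inclusion of $\Lambda^nV$, up to a unit. So (b) follows from the first statement of (P1). Part (c) follows from the second statement of (P1), Lemma \ref{l.anti}, and the proof of (a).
\end{proof}

\section{Cutting homomorphism, the case of empty boundary}\label{s.cut}

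\subsection{Main result of section}

\begin{theorem}\label{t.cut}
Let $\fS$ be a connected triangulable surface with empty boundary. If $[n_0]!$ is invertible in $R$, then $\Theta_\lambda$ is injective.
\end{theorem}

We assume these hypotheses for the rest of the section. Let $c_1,\dots,c_r$ be the edges of $\lambda$ that do not meet a chosen spanning tree of the dual graph. Cutting along them gives a polygon $P$ with sides $c_i',c_i''$, and a homomorphism $\Theta:\cS(\fS)\to\cS(P)$. By (S1) it suffices to show that $\Theta$ is injective.

\subsection{Objects with a given highest weight}

We adjoin images of idempotents to $\cW$. For $1\le k\le n_0$, let $E_k$ be the image of $a_k/\{k\}!$ on $+^k$. For $n_0<k<n$, let $E_k$ be the image of $a_{n-k}/\{n-k\}!$ on $-^{\,n-k}$. This makes sense because $n-k\le n_0$. For a dominant weight $\mu=\sum_kd_k\varpi_k$, where the $\varpi_k$ are the fundamental weights, put
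\[
X_\mu=E_1^{\ot d_1}\ot\dots\ot E_{n-1}^{\ot d_{n-1}}.
\]
Every object $\eta$ is isomorphic to some $X_\mu$ by a braid. For $n=2$ one also uses that $+\cong-$, by Lemma \ref{l.digon}.

Over a field, $\rho(E_k)\cong\Lambda^kV$. So $\rho(X_\mu)$ is tilting, its maximal level is $|\mu|$, and its part of that level is a line of weight $\mu$. By transposition, $\rho(X_\mu^*)$ is tilting and its part of maximal level $|\mu|$ is a line. The weight of this line is the image of $\mu$ under $\varpi_k\mapsto\varpi_{n-k}$. Consequently:
\begin{equation}\label{e.summand}
\parbox{0.82\textwidth}{an indecomposable tilting comodule with all levels $<h$ is a summand of some $\rho(X_\nu)$, and of some $\rho(X_{\nu'}^*)$, with $|\nu|,|\nu'|<h$.}
\end{equation}

\subsection{Webs in the polygon}

Let $Z_1,\dots,Z_{2r}$ be objects attached to the sides of $P$, each side being viewed as a right edge. Let $H(Z_1,\dots,Z_{2r})$ be the module of unstated webs in the thickened polygon with these boundary objects, modulo (R1)--(R4). It is contravariant in each $Z_j$, by attaching a morphism along the corresponding side.

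Embed $P$ in the monogon, with the sides at successive heights. This gives an identification
\[
H(Z_1,\dots,Z_{2r})=\Hom_\cW(Z_1\ot\dots\ot Z_{2r},\emptyset).
\]
It also gives a linear map $f_*:\cS(P)\to\cS(\PP_1)=R$ \cite[\S4.12]{LY}. Assigning states to $w\in H(Z_1,\dots,Z_{2r})$ defines a linear map
\[
\widehat w:\rho(Z_1)\ot\dots\ot\rho(Z_{2r})\to\cS(P),\qquad f_*\circ\widehat w=\rho(w).
\]
By (S2), $\widehat w$ intertwines the coaction on the $j$-th factor with the coaction at the $j$-th side.

For a tuple $\bmu=(\mu_1,\dots,\mu_r)$ of dominant weights put $|\bmu|=\sum_i|\mu_i|$. Let $H(\bmu)$ be the module above, with $X_{\mu_i}$ on $c_i'$ and $X_{\mu_i}^*$ on $c_i''$. The total degree of these objects is $0$, so $H(\bmu)$ is finitely generated by Proposition \ref{p.ff}(a). Gluing the sides gives a map $\gl:H(\bmu)\to\cS(\fS)$.

Attaching $g$ along one copy of $c_i$ gives the same glued element as attaching $g^*$ along the other copy. We call this \term{sliding}. By sliding an isomorphism $X_\mu\cong\eta$ across each $c_i$, we see that the submodules
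\[
F_h=\sum_{|\bmu|\le h}\gl H(\bmu)
\]
exhaust $\cS(\fS)$. Note that $F_{-1}=0$.

For $w\in H(\bmu)$, the element $\Theta(\gl w)$ is the value of $\widehat w$ on the tensor product of the canonical elements of $\rho(X_{\mu_i})\ot\rho(X^*_{\mu_i})$. So its level at $c_i'$ is at most $|\mu_i|$. Let $\theta_\bmu(w)$ be its component of level $|\mu_i|$ at every $c_i'$. This component has weight $\mu_i$ at $c_i'$.

Let $L(\bmu)\subset H(\bmu)$ be spanned by the elements that factor, at some side, through a morphism $X_{\mu_i}\to X_\nu$ or $X^*_{\mu_i}\to X^*_\nu$ with $|\nu|<|\mu_i|$. Sliding this morphism to the other side shows that
\begin{equation}\label{e.lower}
\gl L(\bmu)\subset F_{|\bmu|-1}.
\end{equation}
In particular $\theta_\bmu$ vanishes on $L(\bmu)$.

\begin{lemma}\label{l.top}
The kernel of $\theta_\bmu:H(\bmu)\to\cS(P)$ is $L(\bmu)$.
\end{lemma}

\begin{proof}
First let $R$ be a field, and suppose $\theta_\bmu(w)=0$. Let $Y_1,\dots,Y_{2r}$ be the comodules $\rho(X_{\mu_i}),\rho(X_{\mu_i}^*)$, and let $y_j$ span the part of $Y_j$ of maximal level. Then $\theta_\bmu(w)$ is a non-zero multiple of $\widehat w(y_1\ot\dots\ot y_{2r})$.

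The kernel of $\widehat w$ is a subcomodule for each of the $2r$ coactions. It therefore contains $Y_1^\circ\ot\dots\ot Y_{2r}^\circ$. Applying $f_*$, we see that $\rho(w)$ vanishes on this subspace. By Lemma \ref{l.tilt}, \eqref{e.summand} and Proposition \ref{p.ff}(b), there is $w'\in L(\bmu)$ with $\rho(w')=\rho(w)$. By Proposition \ref{p.ff}(c), $w=w'$.

For general $R$, let $G=H(\bmu)/L(\bmu)$. It is finitely generated, and its formation commutes with change of ring. Let $\mathfrak m$ be a maximal ideal of $R$. Choose $g_1,\dots,g_s\in G$ that give a basis of $G/\mathfrak mG$. By Nakayama's lemma they generate $G_{\mathfrak m}$. By the field case, their images in the free module $\cS(P)$ are linearly independent modulo $\mathfrak m$. So some $s\times s$ minor of their coordinates is a unit in $R_{\mathfrak m}$, and $G_{\mathfrak m}\to\cS(P)_{\mathfrak m}$ is injective. This holds for every $\mathfrak m$, so $G\to\cS(P)$ is injective.
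\end{proof}

\subsection{Proof of Theorem \ref{t.cut}}

Suppose $\Theta(x)=0$ and $x\in F_h$ with $h\ge0$. Write
\[
x=\sum_{|\bmu|=h}\gl w_\bmu+x',\qquad w_\bmu\in H(\bmu),\quad x'\in F_{h-1}.
\]
For $|\bmu|=h$, the component of $\Theta(x)$ with weights $\bmu$ at $c_1',\dots,c_r'$ is $\theta_\bmu(w_\bmu)$. So $w_\bmu\in L(\bmu)$ by Lemma \ref{l.top}, and $x\in F_{h-1}$ by \eqref{e.lower}. By induction, $x=0$. \qed

\section{Torsion and zero divisors}\label{s.tors}

\subsection{Main result of section}

\begin{theorem}\label{t.tors}
Let $\fS$ be connected, with empty boundary and $H_1(\fS;\BZ)\ne0$. Closed surfaces are allowed.
\begin{enumerate}
\item[(a)] For $2\le\ell\le n_0$ there is an element $x_\ell$ of the skein algebra over $\Zq$ such that $[\ell]!\,x_\ell=0$. Its image in the skein algebra over $R$ is non-zero whenever $[\ell]$ is not invertible in $R$.
\item[(b)] If $[n_0]!$ is not invertible in $R$, then $\cS(\fS)$ is not a domain.
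\end{enumerate}
\end{theorem}

Choose an oriented simple closed curve $\gamma\subset\fS$ and an orientation-preserving embedding of $\fS\times(-1,1)$ in the thickened annulus that sends the framed curve $\gamma$ to the core. In genus $0$, fill in all punctures but two. In positive genus, embed the surface in $\mathbb R^3$ in the standard way, let $\gamma$ be a longitude of a handle, and delete the axis through the hole of that handle. The embedding induces a linear map of skein modules.

Let $\hat a_p$ be the closure of $a_p$ along $\gamma$, and let $\hat a_p'$ be its closure along $\gamma$ with the opposite orientation. Fix $\ell$ with $2\le\ell\le n_0$, and put $N=n-\ell\ge\ell$.

\subsection{The torsion element}

Let $\Omega$ be the web with one source and one sink on $\gamma$, joined by $N$ parallel edges in the direction of $\gamma$ and $\ell$ parallel edges in the opposite direction. These webs are the generators used in \cite{CD}. Lemma \ref{l.digon} applies to either bundle of edges, and gives
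\[
[\ell]!\,\hat a_N\ \doteq\ \Omega\ \doteq\ [N]!\,\hat a'_\ell .
\]
So for a suitable $u\doteq1$, the element
\begin{equation}\label{e.x}
x_\ell=\hat a_N-u\,[\ell+1][\ell+2]\cdots[N]\;\hat a'_\ell
\end{equation}
satisfies $[\ell]!\,x_\ell=0$ over $\Zq$.

\subsection{A divisibility property of the $GL_N$ invariant}

Let $D$ be an oriented link diagram in the annulus. Cut it along a radius and apply the Reshetikhin--Turaev functor of $U_q(\mathfrak{gl}_N)$ for the vector representation. Take the trace of the resulting operator against $z=\operatorname{diag}(z_1,\dots,z_N)$. Since these operators commute with $z$, the result
\[
f(D)\in\BZ[q^{\pm1}][z_1^{\pm1},\dots,z_N^{\pm1}]
\]
is an invariant of framed links. It has the following standard properties.
\begin{itemize}
\item $f(D_+)-f(D_-)=(q-q^{-1})f(D_0)$ for a skein triple.
\item A positive kink contributes $q^N$, and a trivial circle contributes $[N]$.
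\item $f$ is multiplicative on concentric unions, and $f(D)$ is homogeneous of degree the winding number of $D$.
\item Interpreting $T$ as the positive crossing, $a_p$ acts as zero for $p>N$, and the closure of $a_N$ has value $\{N\}!\,z_1\cdots z_N$.
\end{itemize}

For a weakly decreasing $\nu\in\BZ^N$, let $P_\nu=P_\nu(z;t)$ be the Hall--Littlewood polynomial \cite[Chapter III]{Ma}. It is extended to negative entries by $P_{\nu+(1^N)}=z_1\cdots z_NP_\nu$. The $P_\nu$ form a basis of the symmetric Laurent polynomials. Let $m_i(\nu)$ be the number of entries of $\nu$ equal to $i$, and put
\[
b_\nu=\prod_{i\ne0}\{m_i(\nu)\}!,\qquad \mathsf L=\bigoplus_\nu\BZ[q^{\pm1}]\,b_\nu P_\nu .
\]

\begin{lemma}\label{l.div}
For every $D$ one has $f(D)\in\mathsf L$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $\beta_j$ be the closure of the positive braid $\sigma_1\cdots\sigma_{j-1}$, and let $\beta_{-j}$ be its reverse. Crossing changes turn any diagram into a concentric union of such knots and trivial circles, up to framing. By induction on the number of crossings, $f(D)$ is a $\BZ[q^{\pm1}]$-linear combination of products of the $f(\beta_{\pm j})$. This is the spanning part of Turaev's theorem \cite{Tu}, and it involves no division.

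The diagonal entries of the $R$-matrix are $q$ for equal indices, $q-q^{-1}$ for one order of distinct indices, and $0$ for the other. Hence, as in \cite{Ra},
\[
f(\beta_j)=q^{j-1}\sum_{i_1\le\dots\le i_j}(1-t)^{\#\{a\,:\,i_a<i_{a+1}\}}z_{i_1}\cdots z_{i_j}=q^{j-1}P_{(j)}(z;t).
\]
The value $f(\beta_{-j})$ is obtained from this by $z\mapsto z^{-1}$. This substitution sends $P_\nu$ to $P_{(-\nu_N,\dots,-\nu_1)}$, so it preserves $\mathsf L$. Also $1\in\mathsf L$. It remains to show that $P_{(j)}\mathsf L\subset\mathsf L$.

The Pieri rule \cite[III, (5.7)--(5.8)]{Ma} reads
\[
P_{(j)}P_\mu=\sum_\nu(1-t)^{|I|-1}\prod_{i\in I}\{m_i(\nu)\}\;P_\nu .
\]
Here $\nu/\mu$ runs over horizontal strips of size $j$, and $I=\{i:m_i(\nu)=m_i(\mu)+1\}$ is non-empty. For $i\notin I$ one has $m_i(\nu)\le m_i(\mu)$. The rule holds in this form when all entries of $\mu$ are positive, and hence for all $\mu$ by shifting. It is now clear that $b_\nu$ divides $b_\mu\prod_{i\in I}\{m_i(\nu)\}$.
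\end{proof}

Let $\psi(D)\in\BZ[q^{\pm1}]$ be the coordinate of $f(D)$ at the basis vector $b_{(1^N)}P_{(1^N)}=\{N\}!\,z_1\cdots z_N$ of $\mathsf L$.

\begin{proposition}\label{p.Phi}
Let $R=\kk$ be a field in which $[\ell]=0$. There is a linear functional $\Phi$ on $\cS(\fS)$ with $\Phi(\hat a_N)=\pm1$ and $\Phi(\hat a'_\ell)=0$.
\end{proposition}

\begin{proof}
It suffices to treat the annulus. From $[\ell]=0$ we get $q^\ell=\pm1$ and $[n]=q^\ell[N]$. Put $\varepsilon=(-1)^{n-1}q^\ell=\pm1$. Define $\Phi$ to be $0$ on every web that has a vertex. For a link diagram $D$ with $\#D$ components and writhe $\writhe(D)$, put
\[
\Phi(D)=\varepsilon^{\#D+\writhe(D)}\,q^{-\writhe(D)/n}\,\psi(D)\in\kk .
\]
We check (R1)--(R4). If the web has a vertex outside the ball in which the relation takes place, all terms are $0$. Assume that it has none.

The parity of $\#D+\writhe(D)$ is unchanged by switching or smoothing a crossing. So (R1) follows from the skein relation for $f$. A positive kink contributes $\varepsilon q^{N-1/n}=(-1)^{n-1}q^{n-1/n}$, which is (R2). A trivial circle contributes $\varepsilon[N]=(-1)^{n-1}[n]$, which is (R3). In (R4) the left side has vertices, so its value is $0$. The value of the right side is a multiple of $\psi$ of a diagram containing $a_n$. This is $0$ because $n>N$.

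Finally, $\psi$ takes the value $1$ on the closure of $a_N$, so $\Phi(\hat a_N)=\varepsilon^N$. It vanishes in winding number $-\ell$, so $\Phi(\hat a'_\ell)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.tors}}

(a) Choose a maximal ideal of $R$ containing $[\ell]$. Over its residue field, Proposition \ref{p.Phi} and \eqref{e.x} give $\Phi(x_\ell)=\pm1$. So $x_\ell\ne0$ over $R$. The same argument shows that $\hat a_N\neq0$ over $R$.

(b) Suppose first that $[n_0]!\ne0$ in $R$, and choose $\ell\le n_0$ with $[\ell]$ not invertible. The scalar $[\ell]!$ is non-zero in $\cS(\fS)$, as one sees by embedding $\fS\times(-1,1)$ in a ball and using $\cS(\PP_1)=R$. By (a) it is a zero divisor.

Otherwise $[\ell]=0$ for some $2\le\ell\le n_0$. For $p,i\ge1$ let $B_{p,i}$ be the closure along $\gamma$ of $a_pT_pT_{p+1}\cdots T_{p+i-2}\in\cH_{p+i-1}$. Then $B_{p,1}=\hat a_p$. Insert \eqref{e.coset}, and move the factors $T_{p-2}\cdots T_{p-j}$ around the closure into $a_{p-1}$. This gives
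\[
B_{p,i}=\hat a_{p-1}B_{1,i}-q^{-1}\{p-1\}\,B_{p-1,i+1}\qquad(p\ge2).
\]
Since $\{\ell\}=0$, we have $B_{\ell+1,i}=\hat a_\ell B_{1,i}$ and $\{\ell+p\}=\{p\}$. Induction on $p$ gives $B_{\ell+p,i}=\hat a_\ell B_{p,i}$. In particular,
\[
\hat a_{\ell+p}=\hat a_\ell\,\hat a_p\qquad(p\ge1).
\]
As $N\ge\ell$ and $\hat a_N\ne0$, this forces $\hat a_\ell\ne0$. By (R4), $\hat a_n$ is a unit times a source and a sink joined by $n$ parallel edges. So Lemma \ref{l.digon} gives $\hat a_\ell\,\hat a_N=\hat a_n\doteq[n]!=0$. \qed

\subsection{Proof of Theorem \ref{t.1}}

Theorem \ref{t.high} gives $\ker\btr_\lambda=\ker\Theta_\lambda$. The surface cut along $c$ is essentially bordered, so $\ker\Theta_\lambda=\ker\Theta_c$ by (S1). Hence (i) and (ii) are equivalent.

Theorem \ref{t.cut} shows that (iv) implies (i). Since a quantum torus is a domain, (i) implies (iii). Theorem \ref{t.tors}(b) shows that (iii) implies (iv). When (iv) fails, an explicit non-zero element of the kernel is $x_\ell$, for any $\ell\le n_0$ with $[\ell]$ not invertible. Indeed, its trace over $\Zq$ is a torsion element of a free module, and so vanishes over every ring.

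Finally, suppose $[n_0]!\ne0$. The target of $\btr_\lambda$ is free, so the kernel contains all torsion. By what we have proved, $\btr_\lambda$ becomes injective over $R[1/[n_0]!]$. So each element of the kernel is killed by a power of $[n_0]!$. \qed

\medskip

For a closed surface of positive genus, which has no quantum trace of this kind, Theorem \ref{t.tors} shows that $\cS(\fS)$ can be a domain only if $[n_0]!$ is invertible. We do not prove the converse in that case.

\end{document}
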